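\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\Ir{{\mathbb Z}}
\def\Cx{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\Prob{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\idty{{\mathbf 1}}
\def\tr{\operatorname{tr}}
\def\norm#1{\Vert #1\Vert}
\def\abs#1{\vert #1\vert}
\def\ket#1{\vert #1\rangle}
\def\dist#1{\Vert #1\Vert_{\Ir}}
\def\mean{\int_0^{2\pi}\frac{dk}{2\pi}\,}

\begin{document}

\title{Exact spectral transition and spreading of quantum walks in electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type of the one-dimensional electric quantum walk for every value of the field $\Phi$. The key is an explicit unitary equivalence between two steps of the walk and one step of a linear kicked rotor. Let $a$ be the diagonal entry of the coin, $0<\abs a<1$, and let $\Phi/\pi$ be irrational. Then the spectrum is pure point if $\sum_l\abs a^{2l}/(l\sin l\Phi)^2$ converges, and purely singular continuous otherwise. In the first case we give all eigenvalues and eigenfunctions, together with their exact decay rate. We also determine the width reached by the walk within $T$ steps, up to a factor that depends on neither $T$ nor $\Phi$, and we compute the long time average of the mean square position exactly.
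\end{abstract}

\maketitle

\section*{Introduction}

An electric quantum walk describes a particle on a line which, in every time step, is shifted according to its spin, has its spin rotated by a ``coin'', and picks up a phase $e^{ix\Phi}$ at site $x$. It has been realized with single atoms in an optical lattice \cite{Genske}. Cedzich \emph{et al.} \cite{ewalks} showed that its long time behavior is governed by the arithmetic of the field $\Phi$, and formulated two problems. The first is to decide which fields produce which spectrum and which type of propagation. The second is to predict the motion over a finite time when $\Phi$ is known only approximately. They settled the rational case (see also \cite{Wojcik,Banuls}), constructed irrational fields with singular continuous spectrum, and found numerical evidence for Anderson localization at the golden ratio.

Cedzich and Werner \cite{CW} later excluded absolutely continuous spectrum for all irrational fields, computed the Lyapunov exponent, and proved Anderson localization for almost every field. Their method discards an unspecified null set, so it does not decide localization for a given field. Localization for all Diophantine fields was announced by Yang \cite{Yang22}, who has also obtained a sharp arithmetic threshold for a different walk, the unitary almost Mathieu operator \cite{Yang26}. For rational fields the maximal velocity and optimal Lieb--Robinson velocities are known \cite{ACSW,ACS}. To our knowledge, the boundary between point spectrum and singular continuous spectrum has not been located for the electric walk, and neither the eigenfunctions nor the rate of spreading at a general irrational field have been found.

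Here we solve the first problem completely, and the second for the width of the wave packet. The idea is to record the state on light rays $t-x=\text{const}$ instead of at fixed times, in the spirit of Dirac's front form of dynamics \cite{Dirac}. The map from one ray to the next turns out to be a linear kicked rotor, the solvable system behind the Maryland model \cite{GFP,Berry,Simon,JL}. Analogies between walks and kicked rotors have been noticed before \cite{Romanelli,ewalks}, and an approximate scalar description exists for weak fields and wide packets \cite{Arnault}. The correspondence given here is an exact unitary equivalence for every field. Table~\ref{tab:sum} shows the resulting classification. The main proofs are collected in the appendix.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c}
 & rational & almost rational & borderline & very irrational\\\hline
condition & $\Phi/\pi\in{\mathbb Q}$ & $\sum_i(c_{i+1}\abs a^{m_i})^2=\infty$ & sum finite, $\beta=\gamma$ & $\beta<\gamma$\\\hline
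propagation & ballistic & hierarchical, upper & almost periodic, & exponentially localized,\\
 & with revivals & exponent $1-\gamma/\beta$ & width may be unbounded & rate $\gamma-\beta$\\\hline
spectrum & abs.\ continuous & singular continuous & pure point & pure point\\\hline
status & Ref.~\cite{ewalks} & proved here & proved here & proved here
\end{tabular}
\caption{Classification of all fields. Here $c_i$ and $m_i$ are the continued fraction coefficients and denominators of $\Phi/\pi$, $\beta=\limsup_i m_i^{-1}\log c_{i+1}$, and $\gamma=\log(1/\abs a)$ for the coin \eqref{coin}. Every field belongs to exactly one column. Ref.~\cite{ewalks} constructs fields in the second column, and Ref.~\cite{CW} proves localization for almost every field in the last.}
\label{tab:sum}
\end{table}

\section*{Definition of the system}

We use the model of \cite{ewalks}. The Hilbert space is $\HH=\ell^2(\Ir)\otimes\Cx^2$ with basis $\ket{x,\pm}$ and position operator $\hat x$. With the shift $S\ket{x,\pm}=\ket{x\pm1,\pm}$, one time step is
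\begin{equation}\label{coin}
  W=e^{i\Phi\hat x}CS,\qquad
  C=\begin{pmatrix}a&b\\-\overline b&\overline a\end{pmatrix},\qquad \abs a^2+\abs b^2=1 .
\end{equation}
We exclude the trivial coins by assuming $0<\abs a<1$. For $\theta=\arg a$, $2\chi=\arg a+\arg b$ and $D=e^{i\theta\hat x}e^{i\chi\sigma_3}$, the operator $D^{-1}WD$ is the walk with coin entries $\abs a$ and $\abs b$. Since $D$ is diagonal, we may take $a,b>0$ from now on.

The walk exchanges the subspaces $\HH_0$ and $\HH_1$ of states on the even and on the odd sites. Hence $W^2$ leaves both invariant, and its two restrictions are unitarily equivalent. Fourier transforms are written $\hat g(k)=\sum_xg(x)e^{ikx}$, and $L^p$ norms refer to the measure $dk/(2\pi)$. The \emph{width} of the walk is $\sigma(t)=\norm{\hat xW^t\psi}$ for a unit vector $\psi$ located at the origin. We show in the appendix that it does not depend on the spin of $\psi$.

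\section*{Evolution along light rays}

For $\psi\in\HH_0$ we record the left moving amplitude on the ray $t=x$, with a quadratic phase removed:
\begin{equation}\label{J}
  (J\psi)(x)=e^{-i\Phi x(x+1)/2}\,\langle x,-\vert W^x\psi\rangle,\qquad x\in\Ir .
\end{equation}
The \emph{rotor theorem} states that $J:\HH_0\to\ell^2(\Ir)$ is unitary and that $JW^2=UJ$, where in momentum space
\begin{equation}\label{U}
  (U\hat g)(k)=-e^{-i\Phi}\,\frac{1-ae^{-ik}}{1-ae^{ik}}\;\hat g(k+2\Phi).
\end{equation}
The spin has disappeared. What remains is a rotation by $2\Phi$ followed by a kick, because the fraction in \eqref{U} equals $e^{iV(k)}$ with $V(k)=2\sum_{l\geq1}a^l\sin(lk)/l$. Iterating, we get for $n\geq0$
\begin{equation}\label{Un}
  (U^n\hat g)(k)=(-e^{-i\Phi})^n\,e^{iV_n(k)}\,\hat g(k+2n\Phi),
\end{equation}
where
\begin{equation}\label{Vn}
  V_n(k)=\sum_{j=0}^{n-1}V(k+2j\Phi)=\sum_{l\geq1}d_l(n)\sin\bigl(l(k+(n-1)\Phi)\bigr),
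  \qquad d_l(n)=\frac{2a^l}{l}\,\frac{\sin nl\Phi}{\sin l\Phi}.
\end{equation}
When $\sin l\Phi=0$, the last quotient is defined by continuity.

Although $J$ mixes different times, it retains the position distribution at each fixed time. Conservation of probability gives, for all $x,n\in\Ir$,
\begin{equation}\label{tails}
  \sum_{y\geq x}\norm{(W^{x+2n}\psi)(y)}^2=\sum_{y\geq x}\abs{(U^nJ\psi)(y)}^2 .
\end{equation}

\section*{Rational approximations}

Since the rotor turns by $2\Phi$, the relevant number is $\nu=\Phi/\pi$, rather than $\Phi/(2\pi)$. Let $\nu$ be irrational, with continued fraction coefficients $c_i$ and convergents $p_i/m_i$, so that $m_0=1$ and $m_{i+1}=c_{i+1}m_i+m_{i-1}$. Write $\dist y$ for the distance from $y$ to the integers. We need three standard facts \cite{Hardy}. First, the errors $\varepsilon_i=m_i\nu-p_i$ alternate in sign. Second, for $i\geq1$,
\begin{equation}\label{cf}
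  \frac1{2m_{i+1}}<\abs{\varepsilon_i}=\dist{m_i\nu}=\min_{1\leq l<m_{i+1}}\dist{l\nu}<\frac1{m_{i+1}} .
\end{equation}
Third, a reduced fraction $p/m$ with $\abs{\nu-p/m}<1/(2m^2)$ is a convergent.

Now $\abs{\sin l\Phi}=\sin(\pi\dist{l\nu})\geq2\dist{l\nu}$. If $\abs{l\nu-p}<1/(2l)$ for some integer $p$, the third fact applies to $p/l$ in lowest terms. Therefore every $l\geq1$ satisfies at least one of
\begin{equation}\label{AB}
  \text{(A)}\quad\abs{\sin l\Phi}\geq\frac1l,\qquad\qquad
  \text{(B)}\quad l\text{ is a multiple of some }m_i\text{ with }\abs{\sin l\Phi}\geq\abs{\sin m_i\Phi}.
\end{equation}

The behavior of the walk will be decided by the two series
\begin{equation}\label{Sigma}
  \Sigma_0=\sum_{l\geq1}\frac{a^{2l}}{l^2\sin^2l\Phi},\qquad
  \Sigma_1=\sum_{l\geq1}\frac{a^{2l}}{\sin^2l\Phi},
\end{equation}
which we take to be infinite for rational $\nu$. In either series the terms of type (A) are summable, and a term of type (B) with $l=jm_i$ is at most $a^{2(j-1)}$ times the term with index $m_i$. So only the indices $m_i$ matter for convergence. By \eqref{cf} and $c_{i+1}m_i\leq m_{i+1}\leq2c_{i+1}m_i$,
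\begin{equation}\label{cfcrit}
  \Sigma_0<\infty\iff\sum_i\bigl(c_{i+1}a^{m_i}\bigr)^2<\infty,\qquad
  \Sigma_1<\infty\iff\sum_i\bigl(m_ic_{i+1}a^{m_i}\bigr)^2<\infty .
\end{equation}
The competing exponential rates are
\begin{equation}\label{rates}
  \gamma=\log\frac1a,\qquad
  \beta=\limsup_{l\to\infty}\frac1l\log\frac1{\abs{\sin l\Phi}}=\limsup_{i\to\infty}\frac{\log c_{i+1}}{m_i}.
\end{equation}
The first is the Lyapunov exponent found in \cite{CW}. Both series converge for $\beta<\gamma$ and diverge for $\beta>\gamma$.

\section*{The rational case: A check}

Let $\Phi=\pi p/m$ with $p,m$ coprime. Then $e^{2i\Phi}$ is a primitive $m^{\rm th}$ root of unity, so $\prod_{j=0}^{m-1}(1-we^{2ij\Phi})=1-w^m$. Hence $U^m$ is multiplication by
\begin{equation}
  (-1)^{m+p}\,\frac{1-a^me^{-imk}}{1-a^me^{imk}} .
\end{equation}
Using $\abs{1-a^me^{imk}}^2=\sin^2mk+(\cos mk-a^m)^2$, we find $\norm{W^{2m}-(-1)^{m+p}\idty}=2a^m$. This is the revival theorem of \cite{ewalks}, with its odd and even cases combined.

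\section*{The almost rational case}

Our main result is the \emph{transition theorem}: for irrational $\Phi/\pi$,
\begin{equation}\label{transition}
  \text{the spectrum of $W$ is}\quad
  \begin{cases}\text{pure point}&\text{if }\Sigma_0<\infty,\\
               \text{purely singular continuous}&\text{if }\Sigma_0=\infty.\end{cases}
\end{equation}
Once \eqref{U} is known, this becomes a question about a scalar cocycle over a rotation. Alternatives of this kind were established by Fayad and Windsor \cite{FW} for special flows whose roof functions have regularly decaying Fourier coefficients. Our direct proof borrows from that setting the use of the lacunarity of the $m_i$.

Revivals turn out to need no large coefficients $c_i$. For \emph{every} irrational field and every $\psi\in\HH$,
\begin{equation}\label{revival}
  \lim_{i\to\infty}\norm{W^{2m_i}\psi-(-1)^{m_i+p_i}\psi}=0 .
\end{equation}
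What distinguishes the case $\Sigma_0=\infty$ is what happens in between. Let $P$ be the projection onto a finite interval. As the spectrum is continuous, Wiener's theorem shows that the time average of $\norm{PW^tP}^2$ tends to zero. So there are arbitrarily late times at which all states from the interval have almost completely left it. Such excursions, alternating with revivals, are the hierarchical motion of \cite{ewalks}, and they are impossible in the presence of an eigenvector. An irrational field thus gives hierarchical motion if and only if $\sum_i(c_{i+1}a^{m_i})^2=\infty$.

\section*{The very irrational case}

When $\Sigma_0<\infty$, the series
\begin{equation}\label{h}
  h(k)=\sum_{l\geq1}\frac{a^l\cos\bigl(l(k-\Phi)\bigr)}{l\sin l\Phi}
\end{equation}
defines a real function in $L^2$. The eigenvalues of $W$ are then the simple eigenvalues $z_{j,\pm}=\pm i\,e^{i(j-1/2)\Phi}$, $j\in\Ir$, and an orthonormal basis of eigenfunctions is
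\begin{equation}\label{efunc}
  \psi_{j,\pm}(x)=\frac{e^{i\Phi x(x+1)/2}}{\sqrt2\;z_{j,\pm}^{\,x}}
  \mean e^{ih(k)-i(x-j)k}\begin{pmatrix}b/(a-e^{ik})\\1\end{pmatrix}.
\end{equation}
Their decay rate is exactly $\gamma-\beta$, in the sense that
\begin{equation}\label{decay}
  \limsup_{\abs x\to\infty}\frac1{\abs x}\log\norm{\psi_{j,\pm}(x)}=-(\gamma-\beta).
\end{equation}
If $\beta<\gamma$, localization is also uniform in time and space. For each $0<\kappa<\gamma-\beta$ there is a constant $K_\kappa$, depending on $a$ and $\Phi$, such that the $2\times2$ blocks of the propagator obey
\begin{equation}\label{dynloc}
  \sup_{t\in\Ir}\norm{\langle x\vert W^t\vert y\rangle}\leq K_\kappa\,e^{-\kappa\abs{x-y}}\qquad\text{for all }x,y\in\Ir .
\end{equation}

Every irrational $\nu$ that is not a Liouville number has $\beta=0$. This covers the golden ratio field and all other Diophantine fields. For the Hadamard coin $a=1/\sqrt2$, the position probabilities of the eigenfunctions then decay at the rate $\log_{10}2=0.30103\ldots$ in decimal logarithms. This explains the slope $0.301$ observed in \cite{ewalks}. The quasi-energy $\Phi/2$ used there appears when the coin is normalized to determinant $-1$, which removes the factor $i$ from $z_{j,\pm}$.

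For $\psi=\ket{0,-}$ we have $J\psi=\delta_0$, so \eqref{Un} and \eqref{Vn} also give
\begin{equation}
  \abs{\langle\psi\vert W^{2n}\psi\rangle}\geq1-\tfrac12\norm{V_n}_2^2\geq1-\Sigma_1\sin^2n\Phi .
\end{equation}
If $\Sigma_1<\infty$, there is thus a sharp return whenever $\sin n\Phi$ is small, whether or not $n$ is one of the $m_i$.

\section*{Finite times and the borderline case}

For arbitrary $\Phi$, cut off the small denominators in $\Sigma_1$ at the observation time:
\begin{equation}\label{M}
  M(T)^2=\sum_{l\geq1}a^{2l}\min\Bigl\{T^2,\frac1{\sin^2l\Phi}\Bigr\}.
\end{equation}
The \emph{spreading theorem} provides a constant $K$, depending only on $a$, such that for all real $\Phi$ and all integers $T\geq1$
\begin{equation}\label{spread}
  \frac1K\,M(T)^2\;\leq\;\frac1T\sum_{t=1}^T\sigma(t)^2\;\leq\;\max_{1\leq t\leq T}\sigma(t)^2\;\leq\;K\,M(T)^2 .
\end{equation}
In the long time limit it gives an identity, in which both sides may be infinite:
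\begin{equation}\label{average}
  \lim_{T\to\infty}\frac1T\sum_{t=1}^T\sigma(t)^2=\frac12+\sum_{l\geq1}\frac{a^{2l}}{\sin^2l\Phi}.
\end{equation}
So the $l^{\rm th}$ harmonic of the kick moves the particle with velocity $a^l$ until the time $1/\abs{\sin l\Phi}$.

The estimate \eqref{spread} makes no distinction between rational and irrational fields, and it is stable under errors in $\Phi$. The terms of \eqref{M} with $l>\gamma^{-1}\log T$ add up to at most $1/b^2$, while $M(T)\geq a$. If $\Phi$ changes by at most $\gamma/(T\log T)$, each of the other terms changes by at most a factor $4$. A field known to accuracy $\delta$ therefore fixes the width reached within $T$ steps, up to a constant factor, as long as $T\log T\leq\gamma/\delta$. The perturbation bound of \cite{ewalks} controls the entire state, but only up to $T\sim\delta^{-1/2}$.

For irrational fields, \eqref{spread} yields the upper transport exponent
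\begin{equation}\label{exponent}
  \limsup_{t\to\infty}\frac{\log\sigma(t)}{\log t}=
  \begin{cases}0&\text{if }\beta\leq\gamma,\\ 1-\gamma/\beta&\text{if }\gamma<\beta\leq\infty.\end{cases}
\end{equation}
It also shows that the width is bounded if and only if $\Sigma_1<\infty$, which is strictly stronger than pure point spectrum. To see this, define $\nu$ recursively by $c_{i+1}=\lceil a^{-m_i}m_i^{-r}\rceil$, so that $\beta=\gamma$, and apply \eqref{cfcrit}. For $r=0$ the spectrum is singular continuous. For $r=1$ it is pure point but the width is unbounded, a combination known from other models \cite{DJLS,CFV}. For $r=2$ the width is bounded, yet by \eqref{decay} no eigenfunction decays exponentially.

\section*{Summary and outlook}

Seen along light rays, the electric walk is a linear kicked rotor. This gives a necessary and sufficient condition on the field for point spectrum, an explicit eigenbasis, and the width of the walk on all time scales. The restriction of $W^2$ to one sublattice is, up to phases, an electric split-step walk \cite{ACSW} and a CMV matrix with skew-shift Verblunsky coefficients \cite{CW}, so the criterion \eqref{transition} applies to these as well. Our derivation uses a constant coin and nearest neighbor steps. We do not know whether a similar reduction exists for walks with more internal states.

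\section*{Appendix}

We restate the three theorems and prove them in turn. Throughout, $0<a<1$ and $b=\sqrt{1-a^2}$.

\begin{thm}[Rotor theorem]\label{thm:rotor}
For every real $\Phi$, the map $J$ in \eqref{J} is unitary from $\HH_0$ onto $\ell^2(\Ir)$. It satisfies $JW^2=UJ$ with $U$ given by \eqref{U}, and \eqref{tails} holds for all $\psi\in\HH_0$.
\end{thm}

\begin{thm}[Transition theorem]\label{thm:transition}
Let $\Phi/\pi$ be irrational. Then the revival relation \eqref{revival} holds. If $\Sigma_0=\infty$, the spectrum of $W$ is purely singular continuous. If $\Sigma_0<\infty$, the vectors \eqref{efunc} form an orthonormal basis with $W\psi_{j,\pm}=z_{j,\pm}\psi_{j,\pm}$, and they satisfy \eqref{decay}. If $\beta<\gamma$, then \eqref{dynloc} holds as well.
\end{thm}

\begin{thm}[Spreading theorem]\label{thm:spread}
For every real $\Phi$, the width $\sigma(t)$ is independent of the initial spin. It satisfies \eqref{spread}, with $K$ depending only on $a$, and \eqref{average}. For irrational $\Phi/\pi$ it satisfies \eqref{exponent}.
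\end{thm}

To exclude eigenvectors we must rule out that $V_n$ is large while $e^{iV_n}$ stays nearly constant. The tool for this is the following moment bound.

\begin{lem}\label{lem:four}
There is a constant $K_0\geq1$, depending only on $a$, such that $\norm{V_n}_4\leq K_0\norm{V_n}_2$ for all irrational $\Phi/\pi$ and all $n\geq0$.
\end{lem}

\subsection*{Proof of the Lemma}

Fix $n$ and write $d_l=d_l(n)$ and $s=\norm{V_n}_2$, so that $\sum_ld_l^2=2s^2$. We split the series \eqref{Vn} according to whether $l$ is one of the denominators $m_i$.

Suppose it is not, so that $l\geq2$. We use \eqref{AB} and the inequality $\abs{\sin j\theta}\leq j\abs{\sin\theta}$. In case (A) we have $\abs{\sin l\Phi}\geq\abs{\sin\Phi}/l$, and hence $\abs{d_l}\leq la^{l-1}\abs{d_1}$. In case (B) we have $l=jm_i$ with $j\geq2$, and hence $\abs{d_l}\leq a^{l-m_i}\abs{d_{m_i}}$. In both cases $\abs{d_l}\leq\sqrt2\,s\,la^{l/2}$. This part of the series is therefore bounded pointwise by $\sqrt2\,s\sum_lla^{l/2}$.

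Since $m_{i+2}\geq2m_i$, the denominators can be divided into two disjoint sets, in each of which successive elements have ratio at least $2$. Within such a set the sum $m+m'$ determines the unordered pair $\{m,m'\}$. For $F(\theta)=\sum_md_me^{im\theta}$, summed over one of the sets, Parseval's identity then gives
\begin{equation}
  \norm F_4^4=\norm{F^2}_2^2\leq2\Bigl(\sum_md_m^2\Bigr)^2\leq8s^4 .
\end{equation}
The corresponding part of $V_n$ is a translate of the imaginary part of $F$. Adding the three contributions proves the Lemma.

\subsection*{Proof of the rotor theorem}

Let $\psi\in\HH_0$ and write $(W^t\psi)(x)=(u_t(x),v_t(x))$ for $t\in\Ir$. This vector vanishes unless $x\equiv t\bmod2$, and
\begin{equation}\label{step}
  \begin{pmatrix}u_{t+1}(x)\\v_{t+1}(x)\end{pmatrix}
  =e^{ix\Phi}\begin{pmatrix}a&b\\-b&a\end{pmatrix}\begin{pmatrix}u_t(x-1)\\v_t(x+1)\end{pmatrix}.
\end{equation}

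\emph{Unitarity.} Put $R(x)=\sum_{y\geq x}\norm{(W^x\psi)(y)}^2$. Since the matrix in \eqref{step} is unitary,
\begin{equation}
  R(x+1)=\sum_{y\geq x}\abs{u_x(y)}^2+\sum_{y\geq x+2}\abs{v_x(y)}^2 .
\end{equation}
By parity $v_x(x+1)=0$, and so
\begin{equation}\label{flux}
  R(x)-R(x+1)=\abs{v_x(x)}^2=\abs{(J\psi)(x)}^2 .
\end{equation}

Assume first that $\psi$ is supported in $[-L,L]$. We claim that the weight of $W^t\psi$ on the sites $\abs y\geq\abs t$ tends to zero as $t\to\pm\infty$. Expand the amplitudes as sums over paths of $\abs t$ steps. A path from $[-L,L]$ to such a site makes at most $L/2$ steps against its overall direction, so the number of these paths is bounded by a polynomial in $\abs t$. Each of them contains at least $\abs t-1-L$ pairs of consecutive steps in the same direction. Each such pair contributes a diagonal entry of $C^{\pm1}$, that is, a factor $a<1$, and all other factors have modulus at most one. This proves the claim.

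It follows that $R(x)\to0$ for $x\to+\infty$ and $R(x)\to\norm\psi^2$ for $x\to-\infty$. Summing \eqref{flux} gives
\begin{equation}\label{tails0}
  R(x)=\sum_{y\geq x}\abs{(J\psi)(y)}^2,\qquad\norm{J\psi}=\norm\psi .
\end{equation}
Each coordinate of $J\psi$ is continuous in $\psi$, so the isometric extension to $\HH_0$ is still given by \eqref{J}, and \eqref{tails0} holds on all of $\HH_0$. Moreover, $J^*\delta_x=e^{i\Phi x(x+1)/2}W^{-x}\ket{x,-}$ is a unit vector. Hence the projection $JJ^*$ fixes every $\delta_x$, and $J$ is onto.

\emph{Intertwining.} Define the amplitudes on the ray $t=x+2n$ by
\begin{equation}\label{fg}
  \begin{pmatrix}f_n(x)\\g_n(x)\end{pmatrix}=e^{-i\Phi x(x+1)/2}\,(W^{x+2n}\psi)(x),
\end{equation}
so that $g_n=JW^{2n}\psi\in\ell^2(\Ir)$. With $r(x)=e^{i(2x+1)\Phi}g_{n-1}(x+1)$, equation \eqref{step} for $t=x+2n-1$ reads
\begin{equation}
  f_n(x)=af_n(x-1)+b\,r(x),\qquad g_n(x)=-bf_n(x-1)+a\,r(x).
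\end{equation}
The second equation shows that $f_n\in\ell^2(\Ir)$. We may therefore take Fourier transforms, and obtain
\begin{equation}\label{fghat}
  \hat f_n=\frac b{1-ae^{ik}}\,\hat r,\qquad
  \hat g_n=\frac{a-e^{ik}}{1-ae^{ik}}\,\hat r,\qquad
  \hat r(k)=e^{-i(k+\Phi)}\,\hat g_{n-1}(k+2\Phi).
\end{equation}
The last two equations say that $g_n=Ug_{n-1}$, so $JW^2=UJ$. Finally, \eqref{tails} is \eqref{tails0} applied to $W^{2n}\psi$.

\subsection*{Proof of the transition theorem}

\emph{Revivals.} We have $\abs{d_l(m_i)}\leq2a^l$ for all $l$ and $i\geq1$. For $l\geq m_i$ this follows from $\abs{\sin m_il\Phi}\leq m_i\abs{\sin l\Phi}$. For $l<m_i$ it follows from $\abs{\sin m_il\Phi}\leq l\abs{\sin m_i\Phi}\leq l\abs{\sin l\Phi}$, where we used \eqref{cf}. Since $d_l(m_i)\to0$ for each fixed $l$, dominated convergence gives
\begin{equation}\label{small}
  \lim_{i\to\infty}\norm{V_{m_i}}_\infty=0 .
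\end{equation}
Also $m_i\Phi=\pi p_i+\pi\varepsilon_i$ with $\varepsilon_i\to0$. By \eqref{Un} and the continuity of translations in $L^2$, the operators $(-1)^{m_i+p_i}U^{m_i}$ converge strongly to $\idty$. As $W^2$ is unitarily equivalent to $U\oplus U$, this is \eqref{revival}. By the Riemann--Lebesgue argument of \cite{ewalks}, it excludes absolutely continuous spectrum, in agreement with \cite{CW}.

\emph{An eigenvector forces $\Sigma_0<\infty$.} If $W$ has an eigenvector, then $U$ has a normalized eigenvector $\hat g$. Its modulus is invariant under the irrational rotation by $2\Phi$, so $\abs{\hat g}=1$ almost everywhere. Put
\begin{equation}
  s(n)=\norm{V_n}_2,\qquad\rho(n)=\mean e^{iV_n(k)} .
\end{equation}
By \eqref{Un}, $e^{iV_n(k)}$ equals $\hat g(k)\overline{\hat g(k+2n\Phi)}$ up to a constant phase. Hence $\abs{\rho(n)}\to1$ as $\dist{n\nu}\to0$. Set $s_0=K_0^{-2}$, and choose $\delta>0$ such that $\abs{\rho(n)}>1-s_0^2/16$ whenever $\dist{n\nu}\leq\delta$.

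A translate of $V_n$ is odd, so $\rho(n)$ is the mean of $\cos V_n$. By Lemma~\ref{lem:four},
\begin{equation}
  1-\frac{s(n)^2}2\leq\rho(n)\leq1-\frac{s(n)^2}2+\frac{K_0^4s(n)^4}{24}.
\end{equation}
For $s(n)\leq s_0$ this gives $\abs{\rho(n)}\leq1-s(n)^2/4$. We thus have the implication
\begin{equation}\label{gap}
  \dist{n\nu}\leq\delta\quad\text{and}\quad s(n)\leq s_0\qquad\Longrightarrow\qquad s(n)<s_0/2 .
\end{equation}

By \eqref{small} we can fix $i$ such that $\abs{\varepsilon_j}\leq\delta$ and $s(m_j)\leq s_0/2$ for both $j=i$ and $j=i+1$. Starting from $N_0=0$ and $\eta_0=0$, define
\begin{equation}
  N_{r+1}=N_r+m_j,\qquad\eta_{r+1}=\eta_r+\varepsilon_j,
\end{equation}
where at each step $j\in\{i,i+1\}$ is chosen so that $\eta_r\varepsilon_j\leq0$. This is possible because $\varepsilon_i$ and $\varepsilon_{i+1}$ have opposite signs. It ensures $\dist{N_r\nu}\leq\abs{\eta_r}\leq\delta$ for all $r$.

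The function $s$ is subadditive, since $V_{n+n'}(k)=V_n(k)+V_{n'}(k+2n\Phi)$. So $s(N_r)<s_0/2$ implies $s(N_{r+1})\leq s_0$, and then $s(N_{r+1})<s_0/2$ by \eqref{gap}. By induction, $s(N_r)<s_0/2$ for all $r$. The $N_r$ increase with bounded gaps, so by subadditivity $s$ is bounded. On the other hand,
\begin{equation}
  s(n)^2=2\sum_{l\geq1}\frac{a^{2l}\sin^2nl\Phi}{l^2\sin^2l\Phi},
\end{equation}
and the average of $\sin^2nl\Phi$ over $n$ tends to $1/2$ for each $l$. Fatou's lemma gives $\Sigma_0\leq\sup_ns(n)^2<\infty$. For $\Sigma_0=\infty$ there are thus no eigenvectors, and the spectrum is purely singular continuous.

\emph{The eigenbasis.} Let $\Sigma_0<\infty$. We diagonalize the rotor in the standard way \cite{GFP,Berry}. Comparing Fourier coefficients in \eqref{h} shows that $h(k)-h(k+2\Phi)=V(k)$ almost everywhere. Since $h$ is real, the functions $e^{ih(k)+ijk}$, $j\in\Ir$, form an orthonormal basis of $L^2$. By \eqref{U} they are eigenvectors of $U$, with the distinct eigenvalues $-e^{i(2j-1)\Phi}=z_{j,\pm}^2$.

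Let $\phi_j\in\HH_0$ be their preimages under $J$. The $\phi_j$ and $W\phi_j$ together are an orthonormal basis of $\HH$. Hence so are the vectors
\begin{equation}
  \psi_{j,\pm}=\frac1{\sqrt2}\bigl(\phi_j+z_{j,\pm}^{-1}W\phi_j\bigr),
\end{equation}
which satisfy $W\psi_{j,\pm}=z_{j,\pm}\psi_{j,\pm}$. By parity,
\begin{equation}
  z_{j,\pm}^{\,x}\,\psi_{j,\pm}(x)=(W^x\psi_{j,\pm})(x)=\frac1{\sqrt2}\,(W^x\phi_j)(x).
\end{equation}
The right hand side is given by \eqref{fg} with $\psi=\phi_j$ and $n=0$. There $\hat g_0=e^{ih(k)+ijk}$, and $\hat f_0=b\,\hat g_0/(a-e^{ik})$ by \eqref{fghat}. This is \eqref{efunc}.

\emph{Decay.} By \eqref{efunc}, $\norm{\psi_{j,\pm}(x)}$ depends only on $x-j$. If $\beta<\gamma$, the integrand is analytic in the strip $\abs{\operatorname{Im}k}<\gamma-\beta$. Shifting the contour gives $\norm{\psi_{j,\pm}(x)}\leq\text{const}\cdot e^{-\kappa'\abs{x-j}}$ for each $\kappa'<\gamma-\beta$. We insert this, with $\kappa'>\kappa$, into
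\begin{equation}
  \norm{\langle x\vert W^t\vert y\rangle}\leq\sum_{j,\pm}\norm{\psi_{j,\pm}(x)}\,\norm{\psi_{j,\pm}(y)}
\end{equation}
and obtain \eqref{dynloc}. We also obtain ``$\leq$'' in \eqref{decay}, an inequality which is trivial in the remaining case $\beta=\gamma$.

Conversely, suppose that $\norm{\psi_{0,+}(x)}\leq\text{const}\cdot e^{-\kappa\abs x}$ for some $\kappa>0$. Then $\hat g=e^{ih}$ extends analytically to $\abs{\operatorname{Im}k}<\kappa$. The identity $\hat g(k)\overline{\hat g(\overline k)}=1$ extends to this strip, so $\hat g$ has no zeros there. Hence $G=-i\hat g'/\hat g$ is periodic and analytic in the strip. The eigenvalue equation gives $G(k)-G(k+2\Phi)=V'(k)$, so for $l\geq1$ the $l^{\rm th}$ Fourier coefficient of $G$ has modulus $a^l/(2\abs{\sin l\Phi})$. By \eqref{rates}, analyticity in the strip then requires $\kappa\leq\gamma-\beta$. This proves \eqref{decay}.

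\subsection*{Proof of the spreading theorem}

\emph{Spin independence and subadditivity.} From $W^{-1}\hat xW=\hat x+\sigma_3$ we get
\begin{equation}
  \Delta_t:=W^{-t}\hat xW^t-\hat x=\sum_{r=0}^{t-1}W^{-r}\sigma_3W^r .
\end{equation}
If $B$ acts in the momentum representation of $\HH$ as multiplication by a matrix $B(k)$, then $W^{-1}BW$ is multiplication by $A(k)^*B(k-\Phi)A(k)$, with the unitary matrix $A(k)=Ce^{ik\sigma_3}$. Hence $\Delta_t$ is multiplication by a traceless Hermitian $2\times2$ matrix, whose square is a multiple of the identity. For any unit vector $\psi$ at the origin it follows that
\begin{equation}
  \sigma(t)^2=\norm{\Delta_t\psi}^2=\mean\tfrac12\tr\bigl(\Delta_t(k)^2\bigr).
\end{equation}
The right hand side is the square of a norm of $\Delta_t$ which is invariant under conjugation by $W$. Since $\Delta_{t+r}=\Delta_r+W^{-r}\Delta_tW^r$, we also get $\sigma(t+r)\leq\sigma(t)+\sigma(r)$.

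\emph{Passing to light rays.} Take $\psi=\ket{0,-}$, so that $J\psi=\delta_0$. Let $X_t$ be the position in the state $W^t\psi$. For $n\geq0$ let $Y_n$ be a random variable with $\Prob(Y_n=y)=\abs{(U^n\delta_0)(y)}^2$. These probabilities are the squared moduli of the Fourier coefficients of $e^{iV_n}$. By \eqref{U} and \eqref{Vn},
\begin{equation}\label{Ymom}
  Y_n\geq-n,\qquad\Ex Y_n=\mean V_n'(k)=0,\qquad
  \Ex Y_n^2=\norm{V_n'}_2^2=2\sum_{l\geq1}a^{2l}\,\frac{\sin^2nl\Phi}{\sin^2l\Phi}.
\end{equation}
Recall that $\abs{X_t}\leq t$ and $X_t\equiv t\bmod2$. For $2\leq x\leq t$ with $x\equiv t\bmod2$, equation \eqref{tails} gives
\begin{equation}
  \Prob(X_t\geq x)=\Prob\bigl(Y_{(t-x)/2}\geq x\bigr),\qquad
  \Prob(X_t\leq-x)=1-\Prob(X_t\geq2-x)=\Prob\bigl(Y_{(t+x-2)/2}\leq1-x\bigr).
\end{equation}
Since $x^2-(x-2)^2=4(x-1)$, summing over these $x$ yields
\begin{equation}\label{sigmaexact}
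  \sigma(t)^2=(t\bmod2)+4\sum_x(x-1)\Bigl[\Prob\bigl(Y_{(t-x)/2}\geq x\bigr)+\Prob\bigl(Y_{(t+x-2)/2}\leq1-x\bigr)\Bigr].
\end{equation}
We now sum over $1\leq t\leq T$ and collect the terms with the same $Y_n$. In the first probability, $t\leq T$ means $x\leq T-2n$. In the second we put $x'=x-1$. Then $t\leq T$ means $x'\geq1-(T-2n)$, and $x\leq t$ means $x'\leq n$, which can be dropped because $Y_n\geq-n$. The result is
\begin{equation}\label{master}
  \sum_{t=1}^T\sigma(t)^2=\lceil T/2\rceil+\sum_{n=0}^{T-1}\Ex\,w_{T-2n}(Y_n),\qquad
  w_N(y)=4\sum_{x=2}^{\min\{y,N\}}(x-1)+4\sum_{x'=\max\{1,1-N\}}^{-y}x',
\end{equation}
where empty sums are zero. For all integers $y$ and $N$,
\begin{equation}\label{w}
  0\leq w_N(y)\leq2y(y-1),\qquad
  w_N(y)=\begin{cases}2y(y-1)&\text{if }N\geq\max\{y,0\},\\0&\text{if }N\leq\min\{y,0\}.\end{cases}
\end{equation}

\emph{Upper bound.} By \eqref{Ymom} and \eqref{w}, each expectation in \eqref{master} is at most $2\Ex Y_n^2\leq4M(T)^2$. The time average in \eqref{spread} is therefore at most $1+4M(T)^2$. Averaging $\sigma(t)\leq\sigma(r)+\sigma(t-r)$ over $0\leq r\leq t$ and applying the Cauchy--Schwarz inequality, we find
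\begin{equation}
  \sigma(t)^2\leq\frac4t\sum_{r=1}^t\sigma(r)^2\leq4+16M(t)^2 .
\end{equation}
Since $M$ is nondecreasing and $M(1)\geq a$, the upper bound in \eqref{spread} follows.

\emph{Lower bound.} The constants in this step depend only on $a$. On the circle $\abs\zeta=a^{-1/2}$, the kick $(1-a/\zeta)/(1-a\zeta)$ has squared modulus at most $\Lambda=4/(1-\sqrt a)^2$. Parseval's identity on this circle gives $\Ex\,a^{-Y_n}\leq\Lambda^n$. Fix $0<\epsilon\leq1/4$ with $\Lambda^\epsilon\leq a^{-1/8}$, and $K_1$ with $y^2\leq K_1a^{-y/2}$ for all $y\geq0$. For $n\leq N:=\lfloor\epsilon T\rfloor$ we then have $T-2n\geq T/2$ and
\begin{equation}
  \Ex\bigl[Y_n^2;\,Y_n>T/2\bigr]\leq K_1a^{T/4}\,\Ex\,a^{-Y_n}\leq K_1a^{T/8}.
\end{equation}
By \eqref{w}, $\Ex\,w_{T-2n}(Y_n)\geq2\Ex Y_n^2-2K_1a^{T/8}$ for these $n$. As $Ta^{T/8}$ is bounded and the left hand side of \eqref{master} is at least $1$, there is a constant $K_2$ with
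\begin{equation}\label{low}
  K_2\sum_{t=1}^T\sigma(t)^2\geq\sum_{n=1}^N\Ex Y_n^2 .
\end{equation}

Next, for $N\geq1$ and all $\theta$,
\begin{equation}\label{elem}
  \sum_{n=1}^N\frac{\sin^2n\theta}{\sin^2\theta}\geq\frac N8\min\Bigl\{N^2,\frac1{\sin^2\theta}\Bigr\}.
\end{equation}
By symmetry and continuity it suffices to check this for $0<\theta\leq\pi/2$. If $N\theta\leq\pi/2$, then $\sin n\theta\geq(2n/\pi)\sin\theta$, and the sum is at least $4N^3/(3\pi^2)$. Otherwise $N\sin\theta\geq1$, and
\begin{equation}
  \sum_{n=1}^N\sin^2n\theta=\frac{2N+1}4-\frac{\sin\bigl((2N+1)\theta\bigr)}{4\sin\theta}\geq\frac N4 .
\end{equation}

For $T\geq1/\epsilon$ we have $N\geq\epsilon T/2$. By \eqref{Ymom} and \eqref{elem}, the right hand side of \eqref{low} is then at least
\begin{equation}
  \frac N4\,M(N)^2\geq\frac{N^3}{4T^2}\,M(T)^2\geq\frac{\epsilon^3}{32}\,T\,M(T)^2 .
\end{equation}
For $T<1/\epsilon$ the time average is at least $1/2$, while $M(T)\leq a/(b\epsilon)$. This proves \eqref{spread}.

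\emph{The long time average.} If $\Sigma_1=\infty$, then $M(T)\to\infty$ and \eqref{average} follows from \eqref{spread}. Let $\Sigma_1<\infty$. Then $\nu$ is irrational and $h'\in L^2$. We have $e^{iV_n}=F_{2n\Phi}$ with $F_\theta(k)=e^{ih(k)-ih(k+\theta)}$. The map $\theta\mapsto F_\theta'$ is continuous from the circle to $L^2$, so its range is compact. Its Fourier tails are therefore uniformly small, which means
\begin{equation}
  \tau(L):=\sup_n\Ex\bigl[Y_n^2;\,\abs{Y_n}>L\bigr]\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
By \eqref{w}, the $n^{\rm th}$ expectation in \eqref{master} differs from $2\Ex Y_n^2$ by at most $4\tau(L)$ if $T-2n\geq L$, and it is at most $4\tau(L)$ if $T-2n\leq-L$. There are at most $L+1$ other terms, each bounded by $4\Sigma_1$. We divide by $T$ and let first $T$ and then $L$ tend to infinity. This gives
\begin{equation}
  \lim_{T\to\infty}\frac1T\sum_{t=1}^T\sigma(t)^2=\frac12+\lim_{T\to\infty}\frac2T\sum_{n\leq T/2}\Ex Y_n^2=\frac12+\Sigma_1,
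\end{equation}
where the last step uses \eqref{Ymom} and dominated convergence.

\emph{The exponent.} For $0\leq\theta\leq1$ we have
\begin{equation}
  M(T)^2\leq T^{2-2\theta}\sum_{l\geq1}\frac{a^{2l}}{\abs{\sin l\Phi}^{2\theta}},
\end{equation}
and the series converges if $\theta=0$ or $\theta\beta<\gamma$. Together with \eqref{spread} this gives ``$\leq$'' in \eqref{exponent}. For $\beta\leq\gamma$, equality holds because $\sigma(t)\geq1$ at odd times. For $\beta>\gamma$, let $l$ run through a sequence realizing the upper limit in \eqref{rates}, and put $T=\lceil1/\abs{\sin l\Phi}\rceil$. Then $l/\log T\to1/\beta$, so
\begin{equation}
  M(T)\geq\tfrac12a^lT=T^{1-\gamma/\beta-o(1)} .
\end{equation}
By \eqref{spread}, the width reaches this size at some time $t\leq T$. This proves \eqref{exponent} and completes the proof of the spreading theorem.

\begin{thebibliography}{99}

\bibitem{Genske} M.~Genske, W.~Alt, A.~Steffen, A.~H.~Werner, R.~F.~Werner, D.~Meschede, and A.~Alberti, \emph{Electric quantum walks with individual atoms}, Phys. Rev. Lett. \textbf{110}, 190601 (2013).

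\bibitem{ewalks} C.~Cedzich, T.~Ryb\'ar, A.~H.~Werner, A.~Alberti, M.~Genske, and R.~F.~Werner, \emph{Propagation and spectral properties of quantum walks in electric fields}, arXiv:1302.2081; Phys. Rev. Lett. \textbf{111}, 160601 (2013).

\bibitem{Wojcik} A.~W\'ojcik, T.~{\L}uczak, P.~Kurzy\'nski, A.~Grudka, and M.~Bednarska, \emph{Quasiperiodic dynamics of a quantum walk on the line}, Phys. Rev. Lett. \textbf{93}, 180601 (2004).

\bibitem{Banuls} M.~C.~Ba\~nuls, C.~Navarrete, A.~P\'erez, E.~Rold\'an, and J.~C.~Soriano, \emph{Quantum walk with a time-dependent coin}, Phys. Rev. A \textbf{73}, 062304 (2006).

\bibitem{CW} C.~Cedzich and A.~H.~Werner, \emph{Anderson localization for electric quantum walks and skew-shift CMV matrices}, Commun. Math. Phys. \textbf{387}, 1257 (2021); arXiv:1906.11931.

\bibitem{Yang22} F.~Yang, \emph{Localization for magnetic quantum walks}, arXiv:2201.05779.

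\bibitem{Yang26} F.~Yang, \emph{Arithmetic spectral transition for the unitary almost Mathieu operator}, arXiv:2512.24616.

\bibitem{ACSW} H.~Abdul-Rahman, C.~Cedzich, G.~Stolz, and A.~H.~Werner, \emph{Exponential suppression of transport in electric quantum walks}, arXiv:2511.15664.

\bibitem{ACS} H.~Abdul-Rahman, C.~Cedzich, and G.~Stolz, \emph{Lieb--Robinson bounds for electric quantum walks}, arXiv:2611.20516.

\bibitem{Dirac} P.~A.~M.~Dirac, \emph{Forms of relativistic dynamics}, Rev. Mod. Phys. \textbf{21}, 392 (1949).

\bibitem{GFP} D.~R.~Grempel, S.~Fishman, and R.~E.~Prange, \emph{Localization in an incommensurate potential: An exactly solvable model}, Phys. Rev. Lett. \textbf{49}, 833 (1982).

\bibitem{Berry} M.~V.~Berry, \emph{Incommensurability in an exactly-soluble quantal and classical model for a kicked rotator}, Physica D \textbf{10}, 369 (1984).

\bibitem{Simon} B.~Simon, \emph{Almost periodic Schr\"odinger operators IV. The Maryland model}, Ann. Phys. \textbf{159}, 157 (1985).

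\bibitem{JL} S.~Jitomirskaya and W.~Liu, \emph{Arithmetic spectral transitions for the Maryland model}, Commun. Pure Appl. Math. \textbf{70}, 1025 (2017).

\bibitem{Romanelli} A.~Romanelli, A.~Auyuanet, R.~Siri, G.~Abal, and R.~Donangelo, \emph{Generalized quantum walk in momentum space}, arXiv:quant-ph/0408183.

\bibitem{Arnault} P.~Arnault, B.~Pepper, and A.~P\'erez, \emph{Quantum walks in weak electric fields and Bloch oscillations}, arXiv:2001.05346.

\bibitem{Hardy} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers} (Oxford University Press), Ch.~X.

\bibitem{FW} B.~Fayad and A.~Windsor, \emph{A dichotomy between discrete and continuous spectrum for a class of special flows over rotations}, J. Mod. Dyn. \textbf{1}, 107 (2007).

\bibitem{DJLS} R.~del~Rio, S.~Jitomirskaya, Y.~Last, and B.~Simon, \emph{What is localization?}, Phys. Rev. Lett. \textbf{75}, 117 (1995).

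\bibitem{CFV} C.~Cedzich, J.~Fillman, and L.~Vel\'azquez, \emph{Absence of ballistic motion and presence of almost-ballistic motion for unitary operators with pure point spectrum}, arXiv:2603.03114.

\end{thebibliography}

\end{document}
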